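# Supercompactness of retracts, absolute extensors and median spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Dugundji compactum that is not supercompact, and prove that every Dugundji compactum is a retract of a supercompact space. This solves the retract problem of van Douwen and van Mill in the negative. In contrast, every compact ANR, of arbitrary weight, is supercompact. We also construct a supercompact space that is not a continuous image of any compact median space.

## 1. Introduction

A *compactum* is a nonempty compact Hausdorff space. Write $I=[0,1]$ and $Q=I^{\mathbb N}$. A family of sets is *linked* if any two members, possibly equal, meet. It is *binary* if every nonempty linked subfamily has a common point. A compactum is *supercompact* if it has a binary subbase for its closed sets.

A *compact median space*, or normally supercompact space, is up to homeomorphism a closed subset of a Tychonoff cube that is closed under the coordinatewise median (van Mill–Wattel; see [KKT, Theorem 3.2]).

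Kubiś, Kucharski and Turek [KKT] construct median structures along transfinite inverse sequences and obtain universal, Parovičenko-type median spaces. Two basic questions lie behind this line of work. Which compacta can be given binary or median structures by such constructions? And how much of supercompactness do median spaces capture? This paper addresses those two questions.

The natural test class is that of *Dugundji compacta*. By Haydon's theorem [H], these are the limits of continuous well-ordered inverse sequences $(X_\alpha)$ in which $X_0$ is a point, $X_{\alpha+1}$ is closed in $X_\alpha\times Q$, and the projection $X_{\alpha+1}\to X_\alpha$ is an open surjection. For infinite $X$, the length can be taken at most the weight $w(X)$. The class contains all metrizable compacta, compact groups and compact absolute neighbourhood retracts (ANRs). Its members are dyadic.

### Previously known results

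* Metrizable compacta are supercompact (Strok–Szymański [SS]).
* Compact groups are supercompact (Mills; published proof by Kubiś–Turek [KT]).
* Zero-dimensional Dugundji compacta are median (Heindorf; see Kubiś–Kucharski [KK]).
* Supercompactness is not preserved by continuous images (Mills–van Mill [MM]) or closed $G_\delta$ subspaces (Bell [B1]). Dyadic compacta need not be supercompact (Bell [B2]).

Van Douwen and van Mill asked in the 1970s whether retracts preserve supercompactness (see [DM, vM]). To my knowledge this has remained open, as has the question whether all Dugundji compacta are supercompact. I have made these attributions from memory, without a literature search.

### New results

**Theorem A.** *There is a Dugundji compactum of weight $\aleph_1$ that is not supercompact.*

**Theorem B.** *Every Dugundji compactum is a retract of a supercompact space of the same weight. Consequently, a retract of a supercompact space need not be supercompact.*

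**Theorem C.** *Every compact ANR is supercompact. Every compact absolute retract (AR) without $G_\delta$-points is a compact median space.*

**Theorem D.** *There is a scattered supercompact space that is not a continuous image of any compact median space.*

All four theorems hold in ZFC. The weight in Theorem A is the least possible, by [SS].

For uncountable regular $\kappa$, a $\kappa$-Parovičenko median space maps onto all compact median spaces of weight at most $\kappa$ [KKT, Theorem 2.4]. Theorem D shows that, for large $\kappa$, this universality does not extend to supercompact spaces, even using arbitrary continuous maps.

## 2. Binary structures

A *binary structure* on a compactum $X$ is a binary closed subbase that contains $X$ and is closed under arbitrary intersections. By compactness, binarity of a family of closed sets need only be checked on finite subfamilies.

**Lemma 1.**

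(a) *A family of closed subsets of $X$ is a closed subbase if, for all $a\ne b$, some finite union of its members is a neighbourhood of $a$ missing $b$.*

(b) *Every binary closed subbase is contained in a binary structure.*

(c) *Let $\mathcal B$ be a binary structure, and let $K\subseteq O$ with $K$ compact and $O$ open. Then finitely many members of $\mathcal B$ contained in $O$ cover $K$.*

(d) *Suppose the terms of a well-ordered inverse sequence of compacta with surjective bonding maps carry binary structures, and preimages of members are members. Then the limit has a binary structure containing all their preimages.*

*Proof.* (a) If $F$ is closed and $b\notin F$, compactness gives a finite union containing $F$ and missing $b$.

(b) Take all intersections. If some intersections are linked, so is the family of all subbase members occurring in them.

(c) Write $K$ as an intersection of finite unions of members of $\mathcal B$. Finitely many of these unions have intersection inside $O$. Now distribute.

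(d) The preimages form a closed subbase. Any finitely many come from a single term, onto which the limit projects. ∎

By (c), every open cover has a finite refinement in $\mathcal B$. Also, each $x\in O$ has a neighbourhood that is a finite union of members of $\mathcal B$, each containing $x$ and contained in $O$. To see this, apply (c) to a closed neighbourhood of $x$ and discard the sets missing $x$.

A continuous surjection $q:Y\to Z$ *lifts* a binary structure $\mathcal B$ on $Z$ if some binary structure on $Y$ contains $q^{-1}(N)$ for all $N\in\mathcal B$.

## 3. Proof of Theorem A

The obstruction is the following lemma.

**Lemma 2.** *Let $\mathcal B$ be a binary structure on $X$. Let $p:X\to Z$ be an open continuous surjection whose fibres belong to $\mathcal B$. Then $p|C:C\to p(C)$ is open for every $C\in\mathcal B$.*

*Proof.* Let $x\in C\cap O$ with $O$ open. Choose $D_1,\dots,D_m\in\mathcal B$ with $x\in D_j\subseteq O$ such that $V=\bigcup_jD_j$ is a neighbourhood of $x$.

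If $z\in p(V)\cap p(C)$, then for some $j$ the three sets $C$, $D_j$, $p^{-1}(z)$ are linked. They have a common point, so $z\in p(C\cap O)$. Since $p(V)$ is a neighbourhood of $p(x)$, the lemma follows. ∎

### The space

For $z\in Q$ put
$$F(z)=(I\times\{0\})\cup\{(z_n,1/n):n\ge1\}\subseteq I^2 .$$
For $\delta\le\omega_1$ put
$$X_\delta=\{(z,(y_\alpha)_{\alpha<\delta}): z\in Q,\ y_\alpha\in F(z)\text{ for all }\alpha<\delta\},\qquad X=X_{\omega_1}.$$
The graph of $F$ is closed, so these spaces are compact. Clearly $w(X)=\aleph_1$.

Let $\Lambda$ consist of the constant maps $z\mapsto(t,0)$ for $t\in I$, and the maps $z\mapsto(z_n,1/n)$ for $n\ge1$. Then $F(z)=\{s(z):s\in\Lambda\}$. Hence each projection $X_\gamma\to X_\delta$ has a continuous section through every point, and is therefore open. By Haydon's theorem, $X$ is Dugundji.

Topologize $\Lambda$ as $I\sqcup\mathbb N$. Then $X$ is a continuous image of $Q\times\Lambda^{\omega_1}$, a product of separable spaces, so $X$ is ccc.

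Write $p_\delta:X\to X_\delta$ for the projection. Suppose that $X$ has a binary structure $\mathcal B$.

**Step 1. For open $G\subseteq X$, the set $\overline G$ is a union of $p_\delta$-fibres for all large $\delta<\omega_1$.**

A maximal disjoint family of basic open subsets of $G$ is countable. For large $\delta$ its union is $p_\delta^{-1}(W)$ with $W$ open. Since $p_\delta$ is open, $\overline G=p_\delta^{-1}(\overline W)$.

**Step 2. For some $\delta<\omega_1$, all fibres of $p_\delta$ belong to $\mathcal B$.**

Let $\pi_\alpha(x)=(z,y_\alpha)$, and give $Q\times I^2$ the sum of a metric on $Q$ and the Euclidean metric. For $\alpha<\omega_1$ and $k\ge1$, choose a finite cover $\mathcal C_{\alpha,k}\subseteq\mathcal B$ of $X$ whose members satisfy $\operatorname{diam}\pi_\alpha(C)<1/k$.

The interiors of the members of a finite closed cover have dense union. So the sets $\overline{\operatorname{int}C}$, for $C\in\mathcal C_{\alpha,k}$, also cover $X$. By Step 1 and closing off, there is $0<\delta<\omega_1$ such that these sets are unions of $p_\delta$-fibres for all $\alpha<\delta$ and all $k$.

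Put $p=p_\delta$. If $p(x)\ne p(x')$, choose $\alpha<\delta$ and $k$ such that $\pi_\alpha(x)$ and $\pi_\alpha(x')$ are at distance at least $1/k$. Choose $C\in\mathcal C_{\alpha,k}$ with $x\in\overline{\operatorname{int}C}$. Then $C$ contains the fibre of $x$ and misses $x'$. Thus each fibre is an intersection of members of $\mathcal B$.

**Step 3. The contradiction.**

There is a nonempty open $P\subseteq X_\delta$ such that each of the finitely many closed sets $p(C)$, for $C\in\mathcal C_{\delta,1}$, either contains $P$ or misses $P$. Indeed, start with $X_\delta$ and remove these sets one at a time, whenever the remainder is nonempty.

Choose a continuous section $\sigma:Q\to X_\delta$ and $z\in Q$ with $\sigma(z)\in P$. Let $z^t$ be $z$ with its $n$-th coordinate replaced by $t$. For a sufficiently large $n$, the path $\gamma(t)=\sigma(z^t)$, $t\in I$, lies in $P$.

The set $O=\{x\in X:y_\delta\in I\times\{1/n\}\}$ is clopen. A point of $O$ over $\gamma(t)$ has $y_\delta=(t,1/n)$.

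Choose $x\in O$ over $\gamma(0)$, and $C\in\mathcal C_{\delta,1}$ containing $x$. Then $\gamma(I)\subseteq P\subseteq p(C)$. The set $p(C\cap O)$ is compact, and it is open in $p(C)$ by Lemma 2. It contains $\gamma(0)$, and hence $\gamma(1)$.

So $C$ contains a point with $y_\delta=(0,1/n)$ and a point with $y_\delta=(1,1/n)$. This contradicts $\operatorname{diam}\pi_\delta(C)<1$. ∎

## 4. Proof of Theorem B

The idea is to adjoin, for each finite linked family, a clopen piece that supplies the missing intersection points.

**Lemma 3.** *Let $\mathcal B$ be a binary structure on $Z$. Let $Y\subseteq Z\times Q$ be closed, with open surjective projection $p:Y\to Z$. Then there are a compactum $\widetilde Y\supseteq Y$ with $w(\widetilde Y)\le w(Z)+\aleph_0$ and a retraction $\rho:\widetilde Y\to Y$ such that $p\rho$ lifts $\mathcal B$.*

*Proof.* Write $Y_z=\{y:(z,y)\in Y\}$, and fix a metric $d$ on $Q$.

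**Tiles.** For each $n\ge1$ there are a finite index set $V_n$, sets $N_v\in\mathcal B$, and closed sets $B_v\subseteq Q$ of diameter at most $2^{-n}$ (for $v\in V_n$), such that
$$Y\subseteq\bigcup_{v\in V_n}N_v\times B_v,\qquad Y_z\cap B_v\ne\emptyset\ \text{ for all }z\in N_v. \tag{1}$$
To obtain them, cover $Q$ by finitely many closed sets $E$, each inside an open set $G$ of diameter at most $2^{-n}$. Apply Lemma 1(c) to $p(Y\cap(Z\times E))\subseteq p(Y\cap(Z\times G))$, and pair each resulting set with $\overline G$. We take the $V_n$ pairwise disjoint.

For $v\in V_n$, let $R_v$ be the compact space of all $(z,(u_k)_{k\ge n})\in Z\times\prod_{k\ge n}V_k$ such that
$$u_n=v,\qquad z\in N_{u_k},\qquad B_{u_k}\cap B_{u_{k+1}}\ne\emptyset\quad(k\ge n).$$
Given such a point, choose $y_k\in Y_z\cap B_{u_k}$. These points converge to some $y\in Y_z$, independent of the choices, and $d(y,y_k)\le3\cdot2^{-k}$. Sending the point to $(z,y)$ therefore defines a continuous map $R_v\to Y$.

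A *cylinder* is a nonempty subset of $R_v$ obtained by prescribing $u_n,\dots,u_m$. Cylinders are clopen, and any two are nested or disjoint.

The projection of such a cylinder to $Z$ is exactly $\bigcap_{k=n}^mN_{u_k}$, a member of $\mathcal B$. Indeed, given $z$ in this intersection, pick $y\in Y_z\cap B_{u_m}$. By (1), the sequence can be continued with tiles containing $(z,y)$. The same argument shows that $R_v$ projects onto $N_v$.

**The space $\widetilde Y$.** A *word* is a tuple $s=(v_1,\dots,v_n)\in V_1\times\dots\times V_n$ with $n\ge1$. Put
$$N_s=\bigcap_jN_{v_j},\qquad B_s=\bigcap_jB_{v_j},\qquad C_s=Y\cap(N_s\times B_s).$$
For each $n$, the sets $C_s$ with $|s|=n$ cover $Y$.

Let $\Sigma$ consist of the finite nonempty sets $\sigma$ of words that are closed under nonempty initial segments and for which $\{C_s:s\in\sigma\}$ is linked. Let $n(\sigma)$ be the greatest length of a word in $\sigma$. For each $m$, only finitely many $\sigma$ have $n(\sigma)\le m$.

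For $\sigma\in\Sigma$, let $v(\sigma)$ be the last letter of some longest word in $\sigma$. Let $P_\sigma$ be a copy of the part of $R_{v(\sigma)}$ lying over $N_\sigma=\bigcap_{s\in\sigma}N_s$. It projects onto $N_\sigma$. Its *cylinders* are the nonempty traces of cylinders of $R_{v(\sigma)}$, and their projections belong to $\mathcal B$.

Put
$$\widetilde Y=Y\sqcup\bigsqcup_{\sigma\in\Sigma}P_\sigma .$$
Let $\rho$ be the identity on $Y$ and the map constructed above on each $P_\sigma$. If $s\in\sigma$, then $B_s$ meets $B_{v(\sigma)}$, so
$$\rho(P_\sigma)\subseteq N_s\times\{y:d(y,B_s)\le4\cdot2^{-n(\sigma)}\}. \tag{2}$$

Give $\widetilde Y$ the topology generated by the open subsets of the $P_\sigma$, the complements of the $P_\sigma$, and the $\rho$-preimages of open subsets of $Y$. It is Hausdorff, has the required weight, and induces the original topologies on $Y$ and on each $P_\sigma$.

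It is also compact. An ultrafilter containing some $P_\sigma$ converges there. Any other ultrafilter converges to the limit in $Y$ of its $\rho$-image.

**The subbase.** Put $q=p\rho$ and
$$\widetilde C_s=C_s\cup\bigcup_{\sigma\ni s}P_\sigma .$$
This set is closed. Indeed, a point of its closure outside the set would lie in $Y$ and be approached by pieces $P_\sigma$ with $s\in\sigma$ and $n(\sigma)$ arbitrarily large. By (2), that point would lie in $C_s$.

Let $\mathcal S$ consist of the sets $q^{-1}(N)$ for $N\in\mathcal B$, the sets $\widetilde C_s$, and the cylinders of all $P_\sigma$. We check Lemma 1(a) for $a\ne b$.

* If $q(a)\ne q(b)$, use the sets $q^{-1}(N)$.
* If $q(a)=q(b)$ and $a\in P_\sigma$, use a sufficiently long cylinder.
* Suppose $q(a)=q(b)$ and $a\in Y$. The sets $\widetilde C_s$ with $|s|=n$ cover $\widetilde Y$ except for the finitely many $P_\sigma$ with $n(\sigma)<n$. So the union of those containing $a$ is a neighbourhood of $a$. For large $n$ it misses $b$: if $b\in Y$, use $\operatorname{diam}B_s\le2^{-n}$, and if $b\in P_\sigma$, take $n>n(\sigma)$.

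**Binarity.** Let $\mathcal F\subseteq\mathcal S$ be finite and linked. Associate to $\widetilde C_s$ the set $N_s$, which contains $q(\widetilde C_s)$. Associate to every other member its $q$-image. The associated sets are linked members of $\mathcal B$, so they have a common point $z$.

Suppose $\mathcal F$ contains cylinders. They lie in a single $P_\sigma$ and are nested. Every $\widetilde C_s\in\mathcal F$ meets $P_\sigma$ and hence contains it. A point of the smallest cylinder over $z$ then lies in $\bigcap\mathcal F$.

Suppose $\mathcal F$ contains no cylinders, and put $S=\{s:\widetilde C_s\in\mathcal F\}$, taking one word for each such member. If $S=\emptyset$, any point over $z$ works. Otherwise, note that $\widetilde C_s\cap\widetilde C_t\ne\emptyset$ implies $C_s\cap C_t\ne\emptyset$. So the nonempty initial segments of words in $S$ form some $\sigma\in\Sigma$, and $z\in N_\sigma$. A point of $P_\sigma$ over $z$ lies in $\bigcap\mathcal F$. ∎

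*Proof of Theorem B.* Let $X$ be an infinite Dugundji compactum, with a Haydon sequence $(X_\alpha)$ of length at most $w(X)$. We build a continuous inverse sequence $(\widetilde X_\alpha)$ with binary structures as in Lemma 1(d). We also build maps $e_\alpha:X_\alpha\to\widetilde X_\alpha$ and $r_\alpha:\widetilde X_\alpha\to X_\alpha$ that commute with the bonding maps and satisfy $r_\alpha e_\alpha=\mathrm{id}$.

Start with a point. At limit stages, take limits and use Lemma 1(d). At a successor stage, put
$$Y=\{(w,y)\in\widetilde X_\alpha\times Q:(r_\alpha(w),y)\in X_{\alpha+1}\}.$$
Its projection to $\widetilde X_\alpha$ is a pullback of an open surjection, so it is an open surjection. Apply Lemma 3, and set
$$\widetilde X_{\alpha+1}=\widetilde Y,\qquad e_{\alpha+1}=e_\alpha\times\mathrm{id},\qquad r_{\alpha+1}=(r_\alpha\times\mathrm{id})\circ\rho,$$
with bonding map $p\rho$.

The final space is supercompact, has weight $w(X)$, and retracts onto a copy of $X$. Applying this to the space of Theorem A gives the second assertion. ∎

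## 5. Proof of Theorem C

We prove a structure theorem for ANRs. The strategy follows Shchepin's spectral characterization of Tychonoff cubes [S].

### 5.1. Partial products

For $U$ open in a compactum $Z$, let $Z[U]$ be the quotient of $Z\times Q$ that collapses $\{z\}\times Q$ to a point for each $z\notin U$. This compactum is a partial product in the sense of Pasynkov.

Suppose a surjection of compacta $p:Y\to Z$ has singleton fibres outside $U$ and is a trivial $Q$-bundle over $U$. Then $Y\cong Z[U]$ over $Z$, because the evident surjection $Z\times Q\to Y$ is continuous, $p$ being closed. In particular, the pullback of $Z[U]$ along $f:Z'\to Z$ is $Z'[f^{-1}(U)]$.

**Lemma 4.** *The projection $Z[U]\to Z$ lifts every binary structure $\mathcal B$.*

*Proof.* In $Z\times Q$, take the sets $N\times Q$ with $N\in\mathcal B$. Take also the sets $N\times R$, where $N\in\mathcal B$, $N\subseteq U$, and $R$ is a product of closed intervals. These closed sets form a binary family and are saturated for the quotient map. Their images therefore form a binary family of closed sets, which is a subbase by Lemma 1(a) and (c). ∎

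A map $p:Y\to Z$ of metrizable compacta is *soft* if $Y$ embeds over $Z$ as a fibre-preserving retract of $Z\times Q$. Such a map is open. It has *disjoint approximations over* a compact set $N\subseteq Z$ if there are pairs of fibre-preserving continuous self-maps of $p^{-1}(N)$ that have disjoint images and are arbitrarily close to the identity.

We use two published results.

* **Toruńczyk–West [TW].** A soft map of metrizable compacta onto an AR $Z$, with disjoint approximations over $Z$, is a trivial $Q$-bundle.
* **Renz [R].** The homeomorphism group of $Q$ is contractible. By standard bundle theory, locally trivial $Q$-bundles over metrizable spaces are therefore trivial.

**Lemma 5.** *Let $p:Y\to Z$ be a soft map of metrizable compacta, with $Z$ an ANR. Let $U$ be the open set of points whose fibre is not a singleton. If $p$ has disjoint approximations over every compact subset of $U$, then $Y\cong Z[U]$ over $Z$.*

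*Proof.* Embed $Z$ in $Q$, with a neighbourhood retraction $\rho$. Each $z\in U$ has a closed box neighbourhood $W$ in $Q$ with $\rho(W)\subseteq U$. The pullback of $p$ along $\rho|W$ is soft and has disjoint approximations, so it is a trivial $Q$-bundle. Restricting to $W\cap Z$ shows that $p$ is locally trivial over $U$. It is therefore trivial over $U$. ∎

### 5.2. The structure theorem

**Theorem 6.** *Every compact ANR $X$ is the limit of a continuous well-ordered inverse sequence whose first term is metrizable and whose successor maps have the form $Z[U]\to Z$, with $U$ an open $F_\sigma$. If $X$ is an AR without $G_\delta$-points, the first term can be taken to be a point.*

*Proof.* Embed $X$ in $I^\kappa$, with $\kappa$ an infinite cardinal. Choose a retraction $r:D\to X$, where $D$ is a closed neighbourhood of $X$ depending only on a finite set $T_0$ of coordinates. For an AR, take $D=I^\kappa$ and $T_0=\emptyset$.

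For each $t<\kappa$, the function $w\mapsto r(w)(t)$ depends only on a countable set $S(t)$ of coordinates. Call $A\subseteq\kappa$ *admissible* if $T_0\subseteq A$ and $S(t)\subseteq A$ for all $t\in A$. Admissibility is preserved by unions and intersections. Every set $B$ lies in an admissible set of size at most $|B|+\aleph_0$.

Let $p_A:X\to X_A\subseteq I^A$ be the projection onto its image. For admissible $A$ and $w\in I^\kappa$,
$$w|A\in X_A\quad\Longrightarrow\quad w\in D\ \text{ and }\ r(w)|A=w|A. \tag{3}$$
Indeed, if $x\in X$ and $x|A=w|A$, then $r(w)|A=r(x)|A=x|A$. For admissible $A$ and $C$, this gives three facts.

1. The map $p_A$ has a continuous section through every $x\in X$, namely $u\mapsto r(u\cup x|(\kappa\setminus A))$. So $p_A$ is open.
2. The space $X_A$ is an ANR. If $A\subseteq C$ and $C$ is countable, then $X_C\to X_A$ is soft. In both cases $r$ induces the required retraction.
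3. The space $X_{A\cup C}$ is the fibre product of $X_A$ and $X_C$ over $X_{A\cap C}$.

For any $B\subseteq\kappa$, put
$$U_B=\{x\in X:p_B^{-1}(p_B(x))\ne\{x\}\}.$$
For admissible $A$, the set $U_A$ is the preimage of an open subset of $X_A$. Call an admissible $A$ *stable* if there is an infinite cardinal $\tau\ge|A|$ such that $U_A\subseteq U_B$ whenever $|B|\le\tau$.

Below, a *box* is the trace on $X$ of a product of intervals with rational endpoints that restricts only finitely many coordinates.

**Claim 1.** *Let $A$ be stable, $K\subseteq U_A$ compact, and $E\subseteq\kappa$ finite. Then there are continuous maps $g_0,g_1:X\to X$ that preserve all coordinates in $A\cup E$ and satisfy $g_0(K)\cap g_1(K)=\emptyset$.*

Assume $K\ne\emptyset$, and let $\tau$ witness stability. We construct a continuous increasing chain of admissible sets $B_\xi$, $\xi<\tau^+$, each of size at most $\tau$, with $A\cup E\subseteq B_0$.

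Given $B_\xi$, we have $K\subseteq U_{B_\xi}$. By fact 1 and compactness, there is a finite list of open boxes $V_j^\xi$, supported in $B_\xi$ and covering $K$, with coordinates $t_j^\xi$ and maps $h^\xi_{j,0},h^\xi_{j,1}:X\to X$, such that:

* each $h^\xi_{j,i}$ is $p_{B_\xi}$ followed by a continuous section of $p_{B_\xi}$;
* $h^\xi_{j,0}(x)(t_j^\xi)\ne h^\xi_{j,1}(x)(t_j^\xi)$ for all $x\in V_j^\xi$.

Include all the $t_j^\xi$ in $B_{\xi+1}$.

For limit $\xi$, the list of boxes is supported in some $B_\eta$ with $\eta<\xi$. Each $B_\eta$ supports at most $\tau$ lists. By Fodor's lemma, one list $V_1,\dots,V_n$ occurs at infinitely many stages. Choose such stages $\xi_1<\dots<\xi_n$, abbreviate $h_{j,i}=h^{\xi_j}_{j,i}$ and $t_j=t_j^{\xi_j}$, and put
$$g_i=h_{n,i}\circ\dots\circ h_{1,i}.$$

These maps preserve the coordinates in $B_{\xi_1}$. The factors applied after $h_{j,i}$ preserve the coordinates in $B_{\xi_j}\cup\{t_j\}$. Hence every $y\in g_i(X)$ satisfies
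$$y(t_j)=h_{j,i}(y)(t_j)\quad\text{for all }j.$$
A point $y\in g_0(K)\cap g_1(K)$ would lie in some $V_j$, because the boxes are supported in $B_{\xi_1}$. It would satisfy this equation for both values of $i$, which is impossible. This proves Claim 1.

Fix a large regular $\theta$. All elementary submodels of $H(\theta)$ below contain $X$, $\kappa$, $r$, $T_0$ and the function $S$.

**Claim 2.** *Let $M\prec H(\theta)$ be countable, let $A\in M$ be stable, and put $C=M\cap\kappa$. Then $X_{A\cup C}\to X_A$ has the form $Z[U]\to Z$ with $U$ an open $F_\sigma$.*

The set $C$ is admissible, so $q:X_C\to X_{A\cap C}$ is a soft map onto a metrizable ANR. Let $U$ be its set of points with non-singleton fibre. Fact 3 gives $p_{A\cap C}^{-1}(U)\subseteq U_A$.

Given a compact $N\subseteq U$, choose a finite union $K$ of closed boxes supported in $A\cap C$ with
$$p_{A\cap C}^{-1}(N)\subseteq K\subseteq p_{A\cap C}^{-1}(U).$$
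Then $K\in M$. For finite $E\subseteq C$, elementarity gives maps $g_0,g_1\in M$ as in Claim 1.

For $t\in C$, the function $g_i(\cdot)(t)$ depends on a countable set of coordinates. This set can be chosen in $M$, and is then contained in $C$. So $g_i$ induces a continuous self-map of $X_C$ preserving the coordinates in $(A\cap C)\cup E$.

The disjoint compact sets $g_0(K)$ and $g_1(K)$ have disjoint projections to some finite set of coordinates, which can also be chosen in $M$. Thus the induced maps have disjoint images on $q^{-1}(N)$. As $E$ exhausts $C$, they approach the identity uniformly.

Lemma 5 gives $X_C\cong X_{A\cap C}[U]$. Pulling back by fact 3 proves Claim 2.

Now choose countable $M_\alpha\prec H(\theta)$, for $\alpha<\kappa$, with $\langle M_\beta:\beta<\alpha\rangle\in M_\alpha$. These are Milovich's long $\omega_1$-approximation sequences, a variant of Davies trees. For $1\le\alpha\le\kappa$, put
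$$A_\alpha=\kappa\cap\bigcup_{\beta<\alpha}M_\beta .$$
This is a continuous chain of admissible sets. Since $\alpha\in M_\alpha$, we have $A_\kappa=\kappa$. Also $A_1$ is countable, and $A_\alpha\in M_\alpha$ for $\alpha<\kappa$.

**Claim 3.** *Each $A_\alpha$ with $1\le\alpha<\kappa$ is stable.*

Let $\tau=|\alpha|+\aleph_0$. Put $L=M_0$ if $\tau=\aleph_0$, and $L=\bigcup_{\beta<\tau}M_\beta$ otherwise.

The latter union is directed. For $\beta<\gamma<\tau$, both $\beta$ and $\gamma$ are definable from the ordinal $\eta=\omega^\gamma+\omega^\beta<\tau$. So $M_\beta$ and $M_\gamma$ are elements, and hence subsets, of $M_\eta$. In either case, then,
$$L\prec H(\theta),\qquad \tau\subseteq L,\qquad L\cap\kappa\subseteq A_\alpha .$$

Let $x\in U_{A_\alpha}\subseteq U_{L\cap\kappa}$. Choose an open box $V$ supported in $L\cap\kappa$ with $x\in V\subseteq U_{L\cap\kappa}$. Then $V\in L$.

Let $\mu$ be the least size of a set $B\subseteq\kappa$ with $V\not\subseteq U_B$. Such sets exist, for example $B=\kappa$. Both $\mu$ and a witnessing $B$ can be found in $L$. If $\mu\le\tau$, then $B\subseteq L$, which gives the contradiction $V\subseteq U_{L\cap\kappa}\subseteq U_B$. So $\mu>\tau$, and $x\in U_B$ whenever $|B|\le\tau$. This proves Claim 3.

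By Claims 2 and 3, $(X_{A_\alpha})$ is the required sequence.

If $X$ is an AR without $G_\delta$-points, then $U_B=X$ for every countable $B$. So $A_0=\emptyset$ is admissible and stable, and the sequence can start at the point $X_\emptyset$. ∎

### 5.3. Completion of the proof

The first term in Theorem 6 is supercompact by [SS]. Lemmas 4 and 1(d) then show that every compact ANR is supercompact.

For the median assertion, start the sequence at a point. It suffices to prove the following step, since closure under the coordinatewise median passes to inverse limits along coordinate projections.

> If $Z$ is a closed, median-closed subset of a cube and $U\subseteq Z$ is an open $F_\sigma$, then $Z[U]$ is homeomorphic over $Z$ to a closed, median-closed subset of $Z\times Q$.

Since $U$ is $\sigma$-compact, we can write
$$U=\bigcup_n\{z:f_{n,j}(z)>0\text{ for all }j\le k_n\},$$
where each $f_{n,j}:Z\to I$ is a continuous nondecreasing or nonincreasing function of one coordinate. Such functions commute with the median.

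Put $J=\{(n,j):j\le k_n\}$ and $h_n(u)=\min_j u_{n,j}$ for $u\in I^J$. Define
$$Y=\{(u,t)\in I^J\times I^{\mathbb N\times\mathbb N}:t_{n,k}\le h_n(u)\text{ for all }n,k\}.$$
The projection $Y\to I^J$ is soft, by truncating each $t_{n,k}$ at $h_n(u)$. Its non-singleton fibres lie exactly over $U^*=\bigcup_n\{h_n>0\}$.

For a large $k$, reset all the coordinates $t_{n,k}$, $n\in\mathbb N$, either to $0$ or to $h_n(u)$. These two maps give disjoint approximations over every compact subset of $U^*$. By Lemma 5, $Y\cong I^J[U^*]$. Pulling back along $(f_{n,j})$ gives
$$Z[U]\cong\{(z,t):t_{n,k}\le f_{n,j}(z)\text{ for all }n,\ k,\ j\le k_n\}.$$
This set is median-closed, because the median of real numbers is monotone in each argument. ∎

## 6. Proof of Theorem D

Call a function $\varepsilon:K_1\times\dots\times K_n\to\{0,1\}$ *reducible* if
$$\varepsilon(a)=\Phi(c_1(a),\dots,c_n(a))$$
for some $\Phi$, where each $c_j$ takes countably many values and does not depend on $a_j$.

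**Lemma 7.** *For every $n\ge1$ there is an irreducible function of $n$ variables.*

*Proof.* For $n=1$, take a nonconstant function.

Suppose $\varepsilon$ is irreducible on $K_1\times\dots\times K_n$. By the Erdős–Rado theorem, there is a cardinal $L$ such that every countable colouring of $L^n$ is constant on some $L_1\times\dots\times L_n$ with $|L_j|=|K_j|$. (Cut a large homogeneous set for increasing tuples into consecutive blocks.) Define $\varepsilon'(a,\psi)=\psi(a)$ on $L^n\times\{0,1\}^{L^n}$.

If $\varepsilon'$ were reducible, $c_{n+1}$ would be constant on such a product. Fixing a $\psi$ that agrees there with a copy of $\varepsilon$ would show that $\varepsilon$ is reducible. ∎

### The space

Fix an irreducible $\varepsilon$ on $K_1\times\dots\times K_4$. Write $K^*=K\cup\{\infty\}$ for the one-point compactification of a discrete set $K$. Let $X$ consist of all
$$(x,s,s')\in\prod_{j=1}^4K_j^*\times(K_1\times K_2\times2)^*\times(K_3\times K_4\times2)^*$$
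satisfying the following conditions:

* $s=(x_1,x_2,i)$ for some $i$ if $x_1,x_2\ne\infty$, and $s=\infty$ otherwise;
* $s'=(x_3,x_4,i')$ for some $i'$ if $x_3,x_4\ne\infty$, and $s'=\infty$ otherwise;
* if no $x_j$ is $\infty$, then $i+i'\equiv\varepsilon(x)\pmod 2$.

Each of these is a conjunction of clopen conditions. So $X$ is closed in a finite product of scattered compacta, and is itself a scattered compactum.

### It is supercompact

Take the clopen sets $[x_j=a]$ and $[x_j\ne a]$ for $a\in K_j$, together with the two kinds of *sheets*, $[s=(a_1,a_2,i)]$ and $[s'=(a_3,a_4,i')]$. They form a closed subbase by Lemma 1(a).

A linked subfamily contains at most one sheet of each kind. Put $x_j=a$ if some member prescribes this value, and $x_j=\infty$ otherwise. By linkedness, $x$ is well defined and satisfies every condition $[x_j\ne a]$ in the subfamily.

If sheets of both kinds occur, their common point lies over $x$. If just one sheet occurs, it has a point over $x$. If none occurs, take any point over $x$. In each case we obtain a common point of the subfamily.

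### It is not an image of a median space

Suppose $f:Z\to X$ is a continuous surjection from a compact median space. Every compact median space is an image of a zero-dimensional one, and the latter embeds as a median-closed subset of a Cantor cube [KKT, Lemma 4.1 and Theorem 3.2]. So assume $Z\subseteq2^T$ is closed and median-closed.

After flipping coordinates, assume $0\in Z$. Then $Z$ is closed under the coordinatewise minimum, which equals $\operatorname{med}(0,\cdot,\cdot)$.

Call a nonempty subset of $Z$ a *cell* if it is defined by prescribing finitely many coordinates. Cells form a binary family. Indeed, the median of three points lies in any cell containing two of them, and induction on the number of cells applies.

Each cell $A$ is compact and closed under minima, so it has a least element $\min A$. The $t$-th coordinate of $\min A$ is $0$ exactly when $A$ meets $\{z_t=0\}$. Binarity therefore gives, for pairwise intersecting cells,
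$$\min(A_1\cap\dots\cap A_4)=\max_{j}\,\min A_j\quad\text{(coordinatewise)}. \tag{4}$$

Write each clopen set $f^{-1}[x_j=a]$ as a finite union of cells $A_j(a,k)$, $k<m_j(a)$. Put $z_j(a,k)=\min A_j(a,k)$.

For each $(a_1,a_2)$, choose a finite sequence $E(a_1,a_2)$ of coordinates and a Boolean function of these coordinates that decides membership in $f^{-1}[s=(a_1,a_2,1)]$. Choose $E'(a_3,a_4)$ and a Boolean function in the same way for $s'$.

To $a\in K_1\times\dots\times K_4$ associate the following data:

1. the numbers $m_j(a_j)$, and for each pair $j\ne l$ the table recording which $A_j(a_j,k)$ meet which $A_l(a_l,k')$;
2. the truth tables of the two Boolean functions;
3. for each $j$, the list of binary strings $z_j(a_j,k)|E(a_1,a_2)$ and, separately, the list of strings $z_j(a_j,k)|E'(a_3,a_4)$.

Each number, table or list takes values in a fixed countable set and depends on at most three of the variables $a_j$.

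These data determine $\varepsilon(a)$. Use item 1 to find the lexicographically first $(k_1,\dots,k_4)$ for which the cells $A_j(a_j,k_j)$ pairwise intersect. Such a tuple exists because $f$ is onto. By (4), the point
$$z=\max_j z_j(a_j,k_j)$$
belongs to all four cells, so $f(z)$ lies over $a$. Item 3 determines $z|E(a_1,a_2)$ and $z|E'(a_3,a_4)$. Item 2 then determines the bits $i,i'$ of $f(z)$, and their sum modulo 2 is $\varepsilon(a)$.

Thus $\varepsilon$ is reducible, a contradiction. ∎

## 7. What is not settled

These results do not decide whether supercompactness of $X\times Y$ implies that of $X$. They also leave open whether every retract of a compact *median* space is supercompact.

## References

[B1] M. Bell, *A first countable supercompact Hausdorff space with a closed $G_\delta$ non-supercompact subspace*, Colloq. Math. 43 (1980).

[B2] M. Bell, *Not all dyadic spaces are supercompact*, Comment. Math. Univ. Carolin. 31 (1990).

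[DM] E. van Douwen, J. van Mill, *Supercompact spaces*, Topology Appl. 13 (1982).

[H] R. Haydon, *On a problem of Pełczyński: Milutin spaces, Dugundji spaces and AE(0-dim)*, Studia Math. 52 (1974).

[KK] W. Kubiś, A. Kucharski, *Convexity structures in zero-dimensional compact spaces*, Math. Pannon. 12 (2001).

[KKT] W. Kubiś, A. Kucharski, S. Turek, *Parovičenko spaces with structures*, arXiv, 2013.

[KT] W. Kubiś, S. Turek, *A decomposition theorem for compact groups with an application to supercompactness*, Cent. Eur. J. Math. 9 (2011).

[MM] C. Mills, J. van Mill, *A nonsupercompact continuous image of a supercompact space*, Houston J. Math. 5 (1979).

[vM] J. van Mill, *Supercompactness and Wallman Spaces*, Math. Centre Tracts 85, 1977.

[R] P. Renz, *The contractibility of the homeomorphism group of some product spaces by Wong's method*, Math. Scand. 28 (1971).

[S] E. Shchepin, *Functors and uncountable powers of compacta*, Russian Math. Surveys 36 (1981).

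[SS] M. Strok, A. Szymański, *Compact metric spaces have binary bases*, Fund. Math. 89 (1975).

[TW] H. Toruńczyk, J. West, *Fibrations and bundles with Hilbert cube manifold fibers*, Mem. Amer. Math. Soc. 406 (1989).
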